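# The limit of coverage accuracy for quantile confidence bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest possible coverage error of a root-$n$ confidence bound for a linear combination of two or more quantiles, such as a quantile treatment effect or an interquartile range. If the densities have Hölder smoothness $s>0$, the minimax error over all procedures, randomized or not, has exact order
$$n^{-s/2}(\log n)^{-(s+1)/2}.$$
A calibrated $L$-statistic attains this rate, adaptively in $s$ and with no first-order loss in length. We also analyse the smoothed bootstrap with arbitrarily many levels of iteration. With an ordinary nonnegative kernel, finitely many levels give error $O(n^{-s/2+\delta})$ for any $\delta>0$. For a single quantile there is no polynomial barrier.

## 1. Introduction

### 1.1 Previous results

Ho and Lee [9] obtained one-sided coverage error $O(n^{-58/57})$ for a quantile by iterating the smoothed bootstrap-$t$ once. They expected further iterations to help, but left this open because of the number of bandwidths involved. The underlying question is how accurate quantile inference can be, and whether iteration reaches that limit. The best results we know are the following.

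* **One quantile.** Interpolating order statistics gives $O(n^{-1})$ [2]. Analytic calibration gives about $n^{-3/2}$ [4, 10], and smoothed-bootstrap calibration gives $O(n^{-25/14})$ [10]. External randomization gives exact coverage [15].
* **Several quantiles.** Here the densities are genuine nuisance parameters. For quantile differences and interquantile ranges with twice differentiable densities, the known errors are $n^{-1/2}$ (one-sided) and $n^{-2/3}$ (two-sided), up to logarithms [5, 12]. For symmetric tests in median regression, Horowitz [11] obtains $O(n^{-\gamma})$ with $\gamma<1$ arbitrarily close to 1, given enough smoothness.
* **Lower bounds.** Optimality of coverage error has been studied within specified families of intervals, for means [6] and for local polynomial regression [3]. Hirano and Porter [8] prove a first-order impossibility theorem for nondifferentiable functionals. We know of no previous lower bound on the coverage error of arbitrary procedures for quantile contrasts.

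### 1.2 Setting

We observe independent i.i.d. samples from finitely many populations, with sample sizes in $[n,C_0n]$. The letter $P$ denotes both the tuple of populations and the law of the data.

Fix $d$ distinct pairs (population, level). For the $j$th pair, let $q_j\in(0,1)$ be the level, $Q_j$ the quantile function, $n_j$ the sample size, and $\hat Q_j(u)$ the $\lceil n_ju\rceil$th order statistic. For fixed $c_j\ne0$, put
$$\theta=\sum_{j=1}^d c_jQ_j(q_j),\qquad \hat\theta=\sum_{j=1}^d c_j\hat Q_j(q_j).$$

Fix $L\ge2$ and $\delta_0>0$. We take $\delta_0$ so small that the intervals $[q_j-4\delta_0,q_j+4\delta_0]$ lie in $(0,1)$ and are disjoint when they belong to the same population. For $s>0$ let $\bar s=\lceil s\rceil$. The class $\mathcal P_s$ consists of all $P$ such that each $Q_j$ is $C^{\bar s}$ on $I_j=[q_j-\delta_0,q_j+\delta_0]$ and satisfies there
$$L^{-1}\le Q_j'\le L,\qquad |Q_j^{(m)}|\le L\ \ (2\le m\le\bar s),\qquad |Q_j^{(\bar s)}(u)-Q_j^{(\bar s)}(v)|\le L|u-v|^{s+1-\bar s}.$$
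Thus the densities are positive and $s$-smooth near the quantiles, and nothing is assumed elsewhere.

Let $\Sigma_{jj'}=(n/n_j)(q_j\wedge q_{j'}-q_jq_{j'})$ if $j,j'$ share a population, and $\Sigma_{jj'}=0$ otherwise. For $u\in(0,\infty)^d$ put
$$b(u)=(c_ju_j)_{j\le d},\qquad \sigma(u)=\{b(u)^\top\Sigma\, b(u)\}^{1/2}.$$
Let $\sigma_P$ be the value of $\sigma$ at $u_j=Q_j'(q_j)$.

Fix $\alpha\in(0,1)$. For an upper confidence bound $T$ define
$$\operatorname{err}(T,P)=|P(\theta\le T)-(1-\alpha)|.$$
Call $T_n$ *efficient* if $\sqrt n(T_n-\hat\theta)-\Phi^{-1}(1-\alpha)\sigma_P\to0$ in probability, uniformly over the class. Such a bound agrees to first order with the Wald bound that uses the true variance. Finally, put
$$r_n(s)=n^{-s/2}(\log n)^{-(s+1)/2}.$$

### 1.3 New results

**Theorem 1 (lower bound).** *Let $d\ge2$ and $s>0$. The bounds below may be randomized.*

*(a) For all $R,p_0>0$ there is $c>0$ such that, for all large $n$, every $T$ with*
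$$\inf_{P\in\mathcal P_s}P(\sqrt n|T-\theta|\le R)\ge p_0\tag{1}$$
*satisfies $\sup_{P\in\mathcal P_s}\operatorname{err}(T,P)\ge c\,r_n(s)$.*

*(b) Suppose $\sqrt n(T_n-\theta)=O_P(1)$ for each $P\in\mathcal P_s$, and let $\varepsilon_n=o(r_n(s))$. Then there is a single $P\in\mathcal P_s$ for which $\operatorname{err}(T_n,P)$ is not $O(\varepsilon_n)$.*

Some condition like (1) is needed, since choosing $T=\pm\infty$ by a coin toss gives exact coverage.

**Theorem 2 (matching upper bound).** *Let $d\ge1$ and $0<s_0\le s_1<\infty$. There is a nonrandomized $T_n$ that, for every $s\in[s_0,s_1]$, is efficient on $\mathcal P_s$ and satisfies*
$$\sup_{P\in\mathcal P_s}\operatorname{err}(T_n,P)=O(r_n(s)).$$

For $d\ge2$, the minimax coverage error therefore has exact order $r_n(s)$. For twice differentiable densities it is $n^{-1}(\log n)^{-3/2}$. Two such bounds give an equal-tailed interval with this accuracy in each tail.

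We next define the iterated smoothed bootstrap. Let $K$ be the distribution function of a symmetric $C^\infty$ probability density supported in $[-1,1]$. Let $\hat P_\eta$ be the tuple of empirical distributions, each smoothed with this kernel at bandwidth $\eta$. Starting from $T^{(0)}(v)=\hat\theta+v/\sqrt n$, define
$$\lambda_l(P,t)=\inf\{v:P(\theta(P)\le T^{(l)}(v))\ge\Phi(t)\},\qquad T^{(l+1)}(t)=T^{(l)}\big(\lambda_l(\hat P_{\eta_{l+1}},t)\big),\tag{2}$$
with $T^{(l)}(\pm\infty)=\pm\infty$. This is the usual calibration of the nominal level [1, 7]. For one quantile, $T^{(1)}$ and $T^{(2)}$ are the percentile and iterated percentile methods of [9].

**Theorem 3 (iteration to all orders).** *Let $d\ge1$, let $k\ge1$ be a perfect square, and let $0<\varepsilon\le1/8$. Use the bandwidths $\eta_l=n^{-1/2+\varepsilon l/k}$. If $(s+2)\varepsilon<s/2$, then $T_n=T^{(k)}(\Phi^{-1}(1-\alpha))$ is efficient on $\mathcal P_s$, and*
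$$\sup_{P\in\mathcal P_s}\operatorname{err}(T_n,P)\le n^{o(1)}\big(n^{-\varepsilon\sqrt k}+n^{-s/2+(s+2)\varepsilon}\big).$$

Taking $\varepsilon$ small and then $k$ large gives $O(n^{-s/2+\delta})$ for any $\delta>0$. By Theorem 1, no method has an exponent better than $s/2$ when $d\ge2$. Under the hypothesis used in [9] for the rate $n^{-58/57}$, which corresponds to $s=3$, we obtain $n^{-3/2+\delta}$. For $C^\infty$ densities every power of $n$ is attainable.

The condition $d\ge2$ in Theorem 1 is necessary, even if randomization is forbidden.

**Proposition 4.** *Let $d=1$ and $c_1=1$. There is a nonrandomized, location-scale equivariant function $T$ of the order statistics, always equal to one of two fixed adjacent order statistics, such that $\sup_{P\in\mathcal P_s}\operatorname{err}(T,P)=O(e^{-cn})$ for some $c>0$.*

These results are asymptotic, and we do not optimize constants or the number of iterations. They concern each tail separately. We do not treat cancellation between the two tails of an interval.

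## 2. The lower bound

In a regular parametric family, probabilities of events can hardly oscillate at frequencies well above $\sqrt{n\log n}$. With two parameters, the level curves of $\theta$ can oscillate at such frequencies. Coverage then cannot be constant along them.

### 2.1 A submodel

For a $2\pi$-periodic function $\psi$, let $\|\psi\|$ be $\max_{m\le\bar s}\|\psi^{(m)}\|_\infty$ plus the $(s+1-\bar s)$-Hölder seminorm of $\psi^{(\bar s)}$. For a small $\kappa_0>0$, put
$$\Xi=\{\psi:\|\psi\|\le\kappa_0\}\times[-\delta_0/4,\delta_0/4]^2.$$
With the $C^1$ metric on the first factor, $\Xi$ is compact.

Fix a smooth cutoff $\chi_0$ supported in $(-\delta_0,\delta_0)$ and equal to 1 on $[-\delta_0/2,\delta_0/2]$. To $(\psi,t)\in\Xi$ associate populations as follows.

1. Start with all populations uniform on $(0,1)$.
2. Replace the quantile function of the population of pair 1 by $u+(\chi_0\psi)(u-q_1)$.
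3. For $j=1,2$, add to the density of the population of pair $j$ the function
$$\frac{t_j}{\delta_0}\big(\mathbf 1_{[q_j+3\delta_0,\,q_j+4\delta_0]}-\mathbf 1_{[q_j-4\delta_0,\,q_j-3\delta_0]}\big).$$

Step 3 replaces $Q_j(u)$ by $Q_j(u+t_j)$ on $I_j$ and leaves the other distinguished quantiles unchanged. Hence the populations belong to $\mathcal P_s$ if $\kappa_0$ is small, and
$$\theta=\textstyle\sum_jc_jq_j+c_1\{t_1+\psi(t_1)\}+c_2t_2.$$
Both $\theta$ and the law of the data, in total variation, are continuous on $\Xi$.

**Lemma 5.** *Let $\mathcal U\subset\Xi$ be open and nonempty, and let $R,p_0>0$. There is $c>0$ such that the following holds for large $n$. If throughout $\mathcal U$*
$$P(\sqrt n|T-\theta|\le R)\ge p_0,\qquad P(T\ge\theta)\ge1-\alpha-\varepsilon,\qquad P(T\le\theta)\ge\alpha-\varepsilon,\tag{3}$$
*then $\varepsilon\ge c\,r_n(s)$.*

*Proof.* **Coordinates.** By Fejér approximation, $\mathcal U$ contains a point $(\psi_0,t^0)$ with $t^0$ interior and $\psi_0$ a trigonometric polynomial of norm less than $\kappa_0$. For $1/h$ a large integer, let
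$$\psi(v)=\psi_0(v)+\kappa\operatorname{sgn}(c_1)\,h^{s+1}\cos((v-t_1^0)/h).$$
If $\kappa>0$ is a small constant, then $(\psi,t)\in\mathcal U$ for all small $h$ and all $t$ in a fixed neighbourhood of $t^0$. Parametrize by
$$t_1=t_1^0+x,\qquad t_2=t_2^0+\big[y-c_1\{x+\psi_0(t_1^0+x)-\psi_0(t_1^0)\}\big]/c_2,$$
and call the resulting law $P_{x,y}$. After subtracting a constant from both $\theta$ and $T$,
$$\theta=y+\Delta\cos(x/h),\qquad \Delta=\kappa|c_1|h^{s+1}.$$
Let $B=R+1$, let $\operatorname{av}_y$ denote the average over $|y|\le B/\sqrt n$, and put
$$g(x)=\operatorname{av}_yP_{x,y}(T\ge y+\Delta).$$

**The function $g$ cannot oscillate.** The densities are affine in $t$, so $g$ extends holomorphically to a fixed disc around 0. In this disc $|\operatorname{Im}t|\le C|\operatorname{Im}x|$. Each complexified density $f$ has real part at least $1/2$ on the intervals in step 3. Using $|f|\le\operatorname{Re}f+(\operatorname{Im}f)^2/(2\operatorname{Re}f)$ on those intervals, we get $\int|f|\le1+C(\operatorname{Im}x)^2$. Therefore
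$$|g(x)|\le\exp\{C_1n(\operatorname{Im}x)^2\},$$
with $C_1$ independent of $h$ and $T$.

Take $k=\lceil s\log n\rceil$. Cauchy's estimate with radius $\sqrt{k/n}$ gives $|g^{(k)}(x)|\le(e^{C_1}\sqrt{nk})^k$ for real $x$ near 0. Now choose
$$1/h=\lceil\pi e^{C_1+1}\sqrt{nk}\,\rceil,\qquad x_i=i\pi h\quad(0\le i\le k).$$
Then $x_k\to0$ and $\sqrt n\Delta\asymp r_n(s)$. Moreover,
$$\Big|2^{-k}\sum_{i=0}^k(-1)^i\binom ki g(x_i)\Big|\le(\pi h)^k\sup_{[0,x_k]}|g^{(k)}|\le e^{-k}\le n^{-s}.\tag{4}$$

**Accurate coverage forces oscillation.** At $x=x_i$ we have $\theta=y+(-1)^i\Delta$. So (3) gives
$$\begin{aligned}g(x_i)&\ge1-\alpha-\varepsilon&&(i\text{ even}),\\ g(x_i)&\le1-\alpha+\varepsilon-\operatorname{av}_yP_{x_i,y}(|T-y|<\Delta)&&(i\text{ odd}).\end{aligned}\tag{5}$$

To bound the last average, let $\ell_y=dP_{x_i,y}/dP_{x_i,0}$. For $|y|\le B/\sqrt n$,
$$E_{x_i,0}\,\ell_y^{-1}\le(1+Cy^2)^{n_2}\le C_2.$$
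Apply Markov's inequality at the two endpoints $y=\pm B/\sqrt n$. Since $\log\ell_y$ is concave in $y$, we get $\inf_y\ell_y\ge p_0/(4C_2)$ with $P_{x_i,0}$-probability at least $1-p_0/2$.

By the first condition in (3), for large $n$ there is thus an event of probability at least $p_0/2$ on which this bound holds and $|T|+\Delta\le B/\sqrt n$. Fubini's theorem gives
$$\operatorname{av}_yP_{x_i,y}(|T-y|<\Delta)\ge\frac{\sqrt n}{2B}\cdot2\Delta\cdot\frac{p_0}{4C_2}\cdot\frac{p_0}2=:c'\sqrt n\Delta.$$

The even and the odd binomial weights each sum to $1/2$. Hence (4) and (5) imply $n^{-s}\ge c'\sqrt n\Delta/2-\varepsilon$. Since $n^{-s}=o(r_n(s))$, the lemma follows. ∎

### 2.2 Proof of Theorem 1

Part (a) is Lemma 5 with $\mathcal U=\Xi$.

For (b), suppose that $\operatorname{err}(T_n,P)=O(\varepsilon_n)$ for every $P$. Let $\Xi_m$ be the set of points of $\Xi$ at which $T_n$ satisfies (3) for all $n\ge m$, with $R=m$, $p_0=1/2$ and $\varepsilon=m\varepsilon_n$. These sets cover $\Xi$.

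Each probability in (3) is the probability that $T_n-\theta$ lies in a closed set, so it is upper semicontinuous on $\Xi$. Hence each $\Xi_m$ is closed. By Baire's theorem, some $\Xi_m$ has nonempty interior. Lemma 5 then gives $m\varepsilon_n\ge c\,r_n(s)$ for large $n$, a contradiction. ∎

## 3. Calibration without Edgeworth expansions

Both upper bounds use the following principle: if a coverage error is a small smooth function of the parameters, then estimating it makes it smaller. The principle underlies bootstrap iteration [1, 7] and iterated bias reduction [13]. We give a version in which no expansion has to be computed.

### 3.1 Conventions

Write the observations as quantile transforms of independent uniform variables, so that $\hat Q_j=Q_j\circ\hat U_j$. Let $Z_j=\sqrt n(\hat U_j(q_j)-q_j)$ and
$$\mathcal Z=\{z:|z_1|\le\log^2n,\ |z_j|\le\log n\text{ for }j\ge2\}.$$
Lemma 6 below supplies a random element $\omega$ and a good event $\mathcal G=\{Z\in\mathcal Z,\ \omega\in\Omega_n\}$.

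Our parameters are $t\in\mathbb R$ and $a=(a_{jm})$, where $1\le j\le d$, $0\le m\le M$ and $a_{j0}>0$. We call $a_0=(a_{j0})_j$ the *slopes*, and abbreviate $b=b(a_0)$, $\sigma=\sigma(a_0)$.

We write $X\prec\varepsilon_n$, or $X=O_\prec(\varepsilon_n)$, if $|X|\le n^\delta\varepsilon_n$ for every $\delta>0$ and all large $n$. Such bounds are uniform on $\mathcal G$, over compact sets of $(a,t)$, and over the populations under consideration. A function need only be defined on a given compact set for large $n$. We use three further terms.

* *Small* means $\prec n^{-\kappa}$ for some $\kappa>0$.
* *Negligible* means $O(n^{-C})$ for every $C$.
* A function of $(a,t,z,\omega)$ is *tame* if it and each of its partial derivatives in $(a,t,z)$, of any order, is $\prec1$.

Tameness is preserved by products and compositions. It is also preserved by the implicit function theorem when the relevant derivative is bounded away from zero. We repeatedly use the following fact.

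**(I)** *Suppose that $f\prec n^{-\kappa}$ and that all derivatives of $f$ are $\prec n^C$, with $C$ independent of the order. Then all derivatives of $f$ are $\prec n^{-\kappa}$.*

This follows by taking $r$ large in the Landau–Kolmogorov inequality $\|f\|_{C^i}\le C_r\|f\|_\infty^{1-i/r}\|f\|_{C^r}^{i/r}$, applied on cubes of fixed size.

### 3.2 Three lemmas

**Lemma 6.** *There are a random element $\omega$, independent of $Z$, and a set $\Omega_n$ such that $P(\mathcal G^c)$ is negligible and, for $|x|\le n^{1/4}$,*
$$\sqrt n\{\hat U_j(q_j+x/\sqrt n)-q_j\}=Z_j+x+e_j(x;Z,\omega).$$
*Here $e_j$ is affine in $Z$, and $e_j$ and $\nabla_ze_j$ are $\prec n^{-1/4}(1+|x|)$. The density $p_n$ of $Z$ is tame, and it differs from the $N(0,\Sigma)$ density $\phi_\Sigma$ by $O_\prec(n^{-1/2})$ on $\mathcal Z$.*

*Proof.* Consider one sample, of size $n'$, with distinguished ranks $m_1<\dots<m_p$. Put $m_0=0$ and $m_{p+1}=n'+1$. Represent the uniform order statistics as $U_{(m)}=S_m/S_{n'+1}$, where the $S_m$ are partial sums of independent standard exponentials. Let $\omega$ collect, over all samples, the ratios
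$$B_m=\frac{S_m-S_{m_i}}{S_{m_{i+1}}-S_{m_i}},\qquad m_i\le m\le m_{i+1}.$$
By beta–gamma independence, $\omega$ is independent of $Z$. Also
$$U_{(m)}=U_{(m_i)}+(U_{(m_{i+1})}-U_{(m_i)})B_m .$$
Let $\Omega_n$ be the set on which, for all $m$,
$$\Big|B_m-\frac{m-m_i}{m_{i+1}-m_i}\Big|\le\frac{\log^3n}{n}\min(m-m_i,\,m_{i+1}-m)^{1/2}.$$
Bernstein's inequality shows that $P(\mathcal G^c)$ is negligible.

The rank corresponding to $x$ differs from the distinguished rank by $n'x/\sqrt n+O(1)$. Furthermore,
$$U_{(m_{i+1})}-U_{(m_i)}=\frac{m_{i+1}-m_i}{n'}+\frac{Z_{i+1}-Z_i}{\sqrt n}+O(1/n),$$
where $Z_0=Z_{p+1}=0$ and the remainder is deterministic. Substitution gives the claims about $e_j$, using $1-B_m$ in the preceding block when $x<0$.

Finally, $p_n$ is a rescaled product of Dirichlet densities. Stirling's formula and a second-order Taylor expansion give $\log p_n=\log\phi_\Sigma+O_\prec(n^{-1/2})$ on $\mathcal Z$. Every derivative of $\log p_n$ is $O(n)$, so (I) gives tameness. ∎

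Call $D(a,t,z,\omega)$ *admissible* if it is tame and $D-b^\top z-t\sigma$ is small. It plays the role of $\sqrt n(T-\theta)$ at nominal level $\Phi(t)$. We usually suppress $(z,\omega)$. Put
$$\Pi_D(a,t)=P(D(a,t,Z,\omega)\ge0,\ \mathcal G).$$
In the next two lemmas, $\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon,\rho$ are negative powers of $n$.

**Lemma 7.** *Let $D$ be admissible, with $D-b^\top z-t\sigma\prec\varepsilon_1$.*

*(a) $\Pi_D$ is tame, and $\Pi_D-\Phi(t)\prec\varepsilon_1+n^{-1/2}$.*

*(b) If $D'$ is any random variable with $D'-D\prec\varepsilon_3$, then $P(D'\ge0)-\Pi_D\prec\varepsilon_3$.*

*(c) Suppose instead that $D'-D-\Delta(Z)\prec\varepsilon_3$, where $\Delta$ is nonrandom, and $\Delta$ and its Lipschitz constant on $\mathcal Z$ are $\prec\varepsilon_2$. Then, with $W\sim N(0,\Sigma)$,*
$$P(D'\ge0)=\Pi_D+\frac{\phi(t)}\sigma E\big[\Delta(W)\mathbf 1_{\mathcal Z}(W)\mid b^\top W=-t\sigma\big]+O_\prec\big(\varepsilon_3+\varepsilon_2(\varepsilon_1+\varepsilon_2+n^{-1/2})\big).$$

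*Proof.* Reflecting $z_1$ if necessary, assume $b_1>0$. Fix $\omega$ and $z'=(z_2,\dots,z_d)$. By (I), $\partial_{z_1}D=b_1+O_\prec(\varepsilon_1)$. Thus $D$ has a unique zero $z_1=\zeta$. This zero is tame, and it lies within $O_\prec(\varepsilon_1)$ of the zero $\zeta_0=O(\log n)$ of $b^\top z+t\sigma$. We have
$$\Pi_D=E\,\mathbf 1_{\Omega_n}(\omega)\int_{|z'|_\infty\le\log n}\int_\zeta^{\log^2n}p_n(z)\,dz_1\,dz'.$$
Since $\mathcal Z$ has volume $\prec1$, Lemma 6 gives (a).

In (b), the events $D'\ge0$ and $D\ge0$ can differ on $\mathcal G$ only if $|Z_1-\zeta|\prec\varepsilon_3$. This has probability $\prec\varepsilon_3$.

In (c), the same argument replaces $D'$ by $D+\Delta$ at cost $O_\prec(\varepsilon_3)$. The function $D+\Delta$ increases in $z_1$, and its zero $\zeta'$ satisfies
$$\zeta-\zeta'=\Delta(\zeta_0,z')/b_1+O_\prec(\varepsilon_2(\varepsilon_1+\varepsilon_2)).$$
Between these two zeros, $p_n=\phi_\Sigma(\zeta_0,z')+O_\prec(\varepsilon_1+\varepsilon_2+n^{-1/2})$. Integrating gives the main term $\int\Delta(\zeta_0,z')\phi_\Sigma(\zeta_0,z')\,dz'/b_1$. This equals the stated term, because $b^\top W$ has density $\phi(t)/\sigma$ at $-t\sigma$. ∎

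By (a) and (I), $\partial_t\Pi_D-\phi(t)$ is small. Hence the equation
$$\Pi_D(a,\lambda)=\Phi(t)$$
has a unique solution $\lambda=\lambda_D(a,t)$ near $t$, and $\lambda_D$ is tame.

**Lemma 8 (one calibration).** *Let $D$ be admissible, with $\Pi_D-\Phi(t)\prec\varepsilon$. Let $S$ be a diagonal linear map with entries in $[0,1]$ that fixes the slopes. Let $A(a,z,\omega)$ be tame, with $A-Sa\prec\rho$. Then $\lambda_D-t$ and all its derivatives are $\prec\varepsilon$, the function*
$$D^+(a,t)=D(Sa,\lambda_D(A,t))$$
*is admissible, and $\Pi_{D^+}-\Phi(t)\prec\varepsilon\rho$.*

*Proof.* The defining equation gives $\lambda_D-t\prec\varepsilon$, and (I) gives the same bound for the derivatives. It follows that $D^+$ is admissible and that $\lambda_D(A,t)-\lambda_D(Sa,t)\prec\varepsilon\rho$. So $D^+$ differs by $O_\prec(\varepsilon\rho)$ from the admissible function $\tilde D=D(Sa,\lambda_D(Sa,t))$. Since $\Pi_{\tilde D}=\Phi(t)$ exactly, Lemma 7(b) finishes the proof. ∎

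## 4. Proof of Theorem 2

By Lemma 7(c), the nonsmooth part of $Q_j$ affects coverage through a Gaussian average. We choose weights that undo this averaging up to frequency $\sqrt{\log n}$, using deconvolution kernels as in [14]. Calibration then removes the remaining errors.

### 4.1 Construction

Let $M=\lceil s_1\rceil$ and
$$\mu=n^{-\min(1/8,\,s_0/4)},\quad\rho=\mu^{1/(2M+2)},\quad\beta=\mu^{-1/8},\quad N=\beta^{1/(M+2)},\quad h=(\log N)^{-1/2}.$$
Then $n^{-1/4}\le\mu^2$, $n^{-s/2}\le\mu^2$ and $h\asymp(\log n)^{-1/2}$.

**Weights.** Given $b(u)^\top W=-t\sigma(u)$, the coordinate $W_j$ is normal with mean and variance
$$m_j=-t\frac{(\Sigma b(u))_j}{\sigma(u)},\qquad v_j=\Sigma_{jj}-\frac{(\Sigma b(u))_j^2}{\sigma(u)^2}\in[0,\tfrac14].$$
Fix an even $C^\infty$ function $\chi$ supported in $[-1,1]$ and equal to 1 near 0. Put
$$w_j(x;u,t)=\frac1{2\pi}\int\chi(h\xi)\,e^{v_j\xi^2/2-i\xi(x+m_j)}\,d\xi,\qquad k_h(x)=\frac1{2\pi}\int\chi(h\xi)\,e^{-i\xi x}\,d\xi.$$
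Taking Fourier transforms shows that
$$\int w_j=1,\qquad\int xw_j=-m_j,\qquad w_j*N(m_j,v_j)=k_h,\qquad\int x^ik_h=0\ \ (i\ge1).\tag{6}$$
On the support of the integrand, $e^{v_j\xi^2/2}\le N$. Integration by parts therefore gives, for every $r$ and every derivative in $(u,t)$, including that of order zero,
$$\partial^\nu_{u,t}w_j(x;u,t)\prec N(1+|x|)^{-r}.\tag{7}$$
In particular, the region $|x|>N$ contributes negligibly to integrals of $w_j$ against functions of polynomial growth.

For $f=(f_j)$ with $|f_j(x)|\le C(1+|x|)^{M+1}$, set
$$\Delta_f(z;u,t)=\sum_jc_j\int_{-N}^Nf_j(z_j+x)\,w_j(x;u,t)\,dx.$$
By (6) and (7), up to a negligible error,
$$E\big[\Delta_f(W;a_0,t)\mathbf 1_{\mathcal Z}(W)\mid b^\top W=-t\sigma\big]=\sum_jc_j\int f_jk_h.\tag{8}$$

**The statistic.** Introduce the polynomials
$$\pi_{a,j}(x)=a_{j0}x+y_j(x),\qquad y_j(x)=\mu\sum_{m=1}^M\rho^ma_{jm}x^{m+1}.$$
For functions $Y=(Y_j)$, define $\hat A(Y)$ by the interpolation conditions
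$$\pi_{\hat A(Y),j}(x)=Y_j(x)-Y_j(0),\qquad x=1,\dots,M+1,$$
and put
$$\mathcal L(Y;u,t)=\sum_jc_j\Big\{Y_j(0)+\int_{-N}^N(Y_j(x)-Y_j(0))\,w_j(x;u,t)\,dx\Big\}.$$
Both maps are linear in $Y$.

For the actual data take $Y_j(x)=\sqrt n\{\hat Q_j(q_j+x/\sqrt n)-Q_j(q_j)\}$. Then $\hat a=\hat A(Y)$ is observable, and so is the $L$-statistic
$$T(u,t)=\hat\theta+\sum_jc_j\int_{-N}^N\{\hat Q_j(q_j+x/\sqrt n)-\hat Q_j(q_j)\}\,w_j(x;u,t)\,dx.$$
It satisfies $\sqrt n(T(u,t)-\theta)=\mathcal L(Y;u,t)$. Our confidence bound is
$$T_n=T\big(\hat a_0,\ \Lambda(\hat a,\Phi^{-1}(1-\alpha))\big),$$
where $\Lambda$ is the deterministic function constructed next. We use $T_n=\hat\theta$ instead if some $\hat a_{j0}<1/(2L)$ or some $|\hat a_{jm}|>2L$.

### 4.2 Calibration in the polynomial model

Consider the artificial data $Y^a_j(x)=\pi_{a,j}(Z_j+x+e_j(x))$, and let $A=\hat A(Y^a)$.

In $\pi_{a,j}(Z_j+x)$, the coefficient of $x$ is $a_{j0}+O_\prec(\mu)$. For $m\ge1$, the coefficient of $x^{m+1}$ is $\mu\rho^m(a_{jm}+O_\prec(\rho))$. The terms $e_j$ change each interpolated coefficient by $O_\prec(n^{-1/4})$, and $n^{-1/4}/(\mu\rho^M)\le\rho$. Thus
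$$A-a\prec\rho,\qquad A_0-a_0\prec\mu,\tag{9}$$
and $A$ is tame by (I).

Lemma 6, (6) and (7) give
$$\mathcal L(Y^a;u,t)=b^\top Z+t\,\frac{b^\top\Sigma b(u)}{\sigma(u)}+\Delta_y(Z;u,t)+O_\prec(\beta n^{-1/4}).\tag{10}$$
The same remainder bound holds after differentiation in $(u,t)$. The term $\Delta_y$ and its first derivatives in $(z,u,t)$ are $\prec\mu N^{M+2}=\beta\mu$.

By Cauchy–Schwarz, the function $u\mapsto b^\top\Sigma b(u)/\sigma(u)$ attains its maximum $\sigma$ at $u=a_0$, so its gradient vanishes there. Consequently, whenever $u-a_0\prec\mu$,
$$\nabla_u\mathcal L(Y^a;u,t)\prec\beta\mu,\qquad\partial_t\mathcal L(Y^a;u,t)\prec1.\tag{11}$$

Let $D_0(a,t)=\mathcal L(Y^a;A_0,t)$. By (9)–(11),
$$D_0=b^\top Z+t\sigma+\Delta_y(Z;a_0,t)+O_\prec(\beta\mu^2).$$
By (7) and (I), $D_0$ is admissible. Apply Lemma 7(c) with $D=b^\top z+t\sigma$ and $D'=D_0$. The main term is negligible by (8), since $\int y_jk_h=0$. Therefore
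$$\Pi_{D_0}-\Phi(t)\prec\beta^2\mu^2=\mu^{7/4}.$$

Now apply Lemma 8 repeatedly, with $S$ the identity. Put
$$D_{l+1}(a,t)=D_l(a,\lambda_{D_l}(A,t)),\qquad\Lambda_0(a,t)=t,\qquad\Lambda_{l+1}(a,t)=\Lambda_l(a,\lambda_{D_l}(a,t)).$$
By induction, $D_l=\mathcal L(Y^a;A_0,\Lambda_l(A,t))$. Stop at a fixed $l$ with $\rho^l\le n^{-s_1}$, and write $D=D_l$ and $\Lambda=\Lambda_l$. We obtain
$$\Pi_D-\Phi(t)\prec n^{-s_1},\qquad D-b^\top z-t\sigma\prec\beta\mu,\qquad|\Lambda-t|+|\nabla_a\Lambda|\prec\mu^{7/4}.\tag{12}$$
The function $\Lambda$ involves only the law of uniform order statistics. It depends on neither $P$ nor $s$.

### 4.3 Passing to the true populations

Let $P\in\mathcal P_s$ and $t=\Phi^{-1}(1-\alpha)$. For $|x|\le\delta_0\sqrt n$, Taylor's theorem gives
$$\sqrt n\{Q_j(q_j+x/\sqrt n)-Q_j(q_j)\}=\pi_{a,j}(x)+\psi_j(x),$$
$$|\psi_j(x)|\le Ln^{-s/2}|x|^{s+1},\qquad|\psi_j'(x)|\le Ln^{-s/2}|x|^s.\tag{13}$$
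Here $a_{j0}=Q_j'(q_j)$, and $|a_{jm}|\le L$ because $n^{-1/2}\le\mu\rho$. Set $\psi_j=0$ outside this range of $x$.

On $\mathcal G$ we have $Y=Y^a+\Psi$, where $\Psi_j(x)=\psi_j(Z_j+x+e_j(x))$. By linearity of $\hat A$,
$$\hat a_0-A_0\prec n^{-s/2},\qquad\hat a-A\prec n^{-s/2}\mu^{-3/2}\le\mu^{1/2}.$$
In particular, the default value $\hat\theta$ is not used on $\mathcal G$ for large $n$. With $\hat t=\Lambda(\hat a,t)$, (12) gives
$$\hat t-\Lambda(A,t)\prec n^{-s/2}\mu^{1/4},\qquad\hat t-t\prec\mu.$$
Hence, by (11),
$$\mathcal L(Y^a;\hat a_0,\hat t)=D(a,t)+O_\prec(n^{-s/2}\mu^{1/4}).$$

In $\mathcal L(\Psi;\hat a_0,\hat t)$, delete $e_j$ and replace $(\hat a_0,\hat t)$ by $(a_0,t)$. By (7) and (13), these two changes cost $O_\prec(\beta n^{-s/2-1/4})$ and $O_\prec(\beta n^{-s/2}\mu)$. What remains is $\Delta_\psi(Z;a_0,t)$, up to a negligible term. Altogether,
$$\sqrt n(T_n-\theta)=D(a,t)+\Delta_\psi(Z;a_0,t)+O_\prec(n^{-s/2}\mu^{1/4}).\tag{14}$$

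The function $\Delta_\psi$ and its Lipschitz constant are $\prec\beta n^{-s/2}$. Apply Lemma 7(c) with $\varepsilon_1=\beta\mu$ and $\varepsilon_2=\beta n^{-s/2}$, and use (8) and (12):
$$P(\theta\le T_n)=1-\alpha+\frac{\phi(t)}\sigma\sum_jc_j\int\psi_jk_h+O_\prec(n^{-s/2}\mu^{1/4}).$$
The remainder is $o(r_n(s))$. Since $k_h(x)=h^{-1}k_1(x/h)$ and $k_1$ is a Schwartz function, (13) gives
$$\Big|\int\psi_jk_h\Big|\le Ln^{-s/2}h^{s+1}\int|x|^{s+1}|k_1(x)|\,dx=O(r_n(s)).$$
Efficiency follows from (12) and (14), because $\sqrt n(\hat\theta-\theta)-b^\top Z$ is small. ∎

## 5. Proof of Theorem 3

We choose different coordinates at each level of the bootstrap, so that every level becomes an application of Lemma 8.

### 5.1 Coordinates

Reset the notation of Section 4, and put
$$k_0=\sqrt k,\qquad\tau=n^{-\varepsilon/k},\qquad\rho=\tau^{k_0},\qquad\rho_m=\rho^{\min(m,k_0)}.$$
Thus $\eta_l=n^{-1/2}\tau^{-l}$, and we use this formula for $0\le l\le k+1$. We have
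$$\rho_m\ge n^{-\varepsilon},\qquad n^{-1/4}\le\rho\rho_m,\qquad\rho_m\rho_{m'}\le\rho_{m+m'},\qquad\tau^{m+1}\rho_{m+1}\le\rho\rho_m.\tag{15}$$
For the last inequality, use $\rho_{m+1}=\rho\rho_m$ if $m<k_0$, and $\tau^{m+1}\le\rho$ otherwise.

Let $\delta_n=n^{-s/2+(s+1)\varepsilon}(\log n)^{3s+4}$. By hypothesis, $n^\varepsilon\delta_n$ is small. Choose a fixed $M\ge\bar s$ so large that $\tau^{M-k}\le\delta_n$. For $0\le l\le k$ put
$$\pi^l_{a,j}(u)=\sum_{m=0}^Ma_{jm}\,\rho_m\,\eta_{l+1}^{-m}\,u^{m+1}.$$
Let $\mathcal N_l(a)$ be the set of all $P$ such that, for every $j$,
$$|Q_j(q_j+u)-Q_j(q_j)-\pi^l_{a,j}(u)|\le\delta_n/\sqrt n\qquad\text{for }|u|\le\eta_l\log^3n.$$
With $(Sa)_{jm}=\tau^ma_{jm}$ we have $\pi^l_a=\pi^{l-1}_{Sa}$. Hence
$$\mathcal N_l(a)\subset\mathcal N_{l-1}(Sa).\tag{16}$$
By Taylor's theorem, for large $n$ every $P\in\mathcal P_s$ lies in $\mathcal N_k(a)$ for some $a$ with $a_{j0}=Q_j'(q_j)$. Since $\eta_{k+1}\le n^{-1/4}\le\rho$, this $a$ satisfies $|a_{jm}|\le L$.

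### 5.2 One smoothing step

**Lemma 9.** *For $1\le l\le k$ there is a tame $A^l(a,z,\omega)$, with $A^l-Sa\prec\rho$, that has the following property. If $P\in\mathcal N_l(a)$, then on $\mathcal G$ and for large $n$,*
$$\hat P_{\eta_l}\in\mathcal N_{l-1}(\hat a)\quad\text{for some }\hat a=A^l+O_\prec(n^\varepsilon\delta_n).$$

*Proof.* Fix $j$ and write $\eta=\eta_l$. Choose a constant $B$ with $Ba_{j0}\ge3$ on the compact parameter set considered. For bounded measurable $G$ on $[-B,B]$, define
$$H_G(x)=\int_{-B}^B\{K(x-G(v))-\mathbf 1(v<0)\}\,dv,\qquad|x|\le1.$$
If $G$ is continuous and strictly increasing, with range containing $[-2,2]$, Fubini's theorem gives
$$H_G(x)=\int G^{-1}(x-w)\,dK(w).\tag{17}$$
In particular, $H_G(x)=x/a_{j0}$ when $G(v)=a_{j0}v$.

For every $r$, the map $G\mapsto H_G$ is smooth from the supremum norm to $C^r[-1,1]$, with bounded derivatives. So if $G$ lies within a small constant distance of $v\mapsto a_{j0}v$, then $H_G^{-1}$ exists on a fixed neighbourhood of 0 and has bounded derivatives of each order. For such $G$, the functionals
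$$J_m(G)=(H_G^{-1})^{(m+1)}(0)/(m+1)!$$
have bounded Fréchet derivatives of each order.

**Step 1: polynomials.** Let $g_y(v)=\sum_{i=0}^My_iv^{i+1}$, with $y_0=a_{j0}$. We claim that if $|y_i|\le C\tau^i\rho_i$ for $i\ge1$ and $\zeta$ is near 0, then
$$E_m(y,\zeta):=J_m(g_y(\cdot+\zeta))-y_m=O(\rho\rho_m),\qquad0\le m\le M.\tag{18}$$

To prove this, first fix any $y_1,\dots,y_M,\zeta$ near 0. For $0<\gamma\le1$ let $y^\gamma=(\gamma^iy_i)_i$, so that $g_{y^\gamma}(v)=g_y(\gamma v)/\gamma$. For $G=g_{y^\gamma}(\cdot+\zeta)$, (17) reads $H_G(x)=H^\gamma(\gamma x)/\gamma$, where
$$H^\gamma(x)=\int g_y^{-1}(x-\gamma w)\,dK(w)-\gamma\zeta.$$
As $\gamma\to0$, $H^\gamma\to g_y^{-1}$ in $C^\infty$ near 0. Hence $J_m(G)=\gamma^m(y_m+o(1))$, that is, $E_m(y^\gamma,\zeta)=o(\gamma^m)$.

Give the monomial $\prod_{i\ge1}y_i^{\nu_i}$ the weight $\sum i\nu_i$. The last relation shows that the Taylor expansion of $E_m$ in $(y_1,\dots,y_M)$ has no terms of weight at most $m$. Expand to total degree $m$. Every surviving term, and every term of the remainder, is a bounded multiple of a monomial of weight at least $m+1$. Under the assumed bounds on $y$, (15) shows that such a monomial is $O(\tau^{m+1}\rho_{m+1})=O(\rho\rho_m)$. This proves (18).

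**Step 2: definition of $A^l$.** Put
$$G^a(v)=\eta^{-1}\pi^l_{a,j}\big(\hat U_j(q_j+\eta v)-q_j\big),\qquad A^l_{jm}=J_m(G^a)/\rho_m.$$
By Lemma 6,
$$G^a(v)=g_y\big(v+\tau^lZ_j+\tau^le_j(\tau^{-l}v)\big),\qquad y_m=a_{jm}\tau^m\rho_m,$$
and $\tau^le_j(\tau^{-l}v)\prec n^{-1/4}$ for $|v|\le B$. So (18) and (15) give
$$A^l_{jm}-\tau^ma_{jm}\prec\rho+n^{-1/4}/\rho_m\prec\rho.$$
Every derivative of $A^l$ is $\prec n^\varepsilon$, so $A^l$ is tame by (I). Enlarging $B$ does not change $A^l$ for large $n$.

**Step 3: the data.** Let $G(v)=\eta^{-1}\{\hat Q_j(q_j+\eta v)-Q_j(q_j)\}$. Since $P\in\mathcal N_l(a)$, we have $|G-G^a|\le\delta_n$ on $[-B,B]$. Thus
$$\hat a_{jm}:=J_m(G)/\rho_m=A^l_{jm}+O(n^\varepsilon\delta_n).$$

The function $G$ is nondecreasing on its whole domain, with $G(-B)\le-2$ and $G(B)\ge2$. Therefore, for $|x|\le1$, the smoothed empirical distribution function at $Q_j(q_j)+\eta x$ equals
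$$\int_0^1K\big(x-\{\hat Q_j(u)-Q_j(q_j)\}/\eta\big)\,du=q_j+\eta H_G(x).$$
Its quantile function at $q_j+u$ is thus $Q_j(q_j)+\eta H_G^{-1}(u/\eta)$ for $u/\eta$ near 0.

The nonconstant part of its Taylor polynomial of degree $M+1$ is exactly $\pi^{l-1}_{\hat a,j}(u)$. For $|u|\le\eta_{l-1}\log^3n$, the remainder is $O_\prec(\eta\tau^{M+2})$. For large $n$ this is at most $\tau^{M-k}/\sqrt n\le\delta_n/\sqrt n$. ∎

### 5.3 Induction on the level

We prove the following statement for $1\le l\le k$.

**$(\mathrm H_l)$** *There is an admissible $D_l$ with $\Pi_{D_l}-\Phi(t)\prec\rho^l$ such that, uniformly over $P\in\mathcal N_l(a)$,*
$$\sqrt n(T^{(l)}(t)-\theta)=D_l(a,t)+O_\prec(n^\varepsilon\delta_n).$$

We first record a consequence. By $(\mathrm H_l)$ and Lemma 7(b),
$$P(\theta\le T^{(l)}(v))=\Pi_{D_l}(a,v)+O_\prec(n^\varepsilon\delta_n)$$
for $v$ in compact sets. The left side is nondecreasing on all of $\mathbb R$, by induction from (2). Also $\partial_v\Pi_{D_l}$ is bounded away from zero on compact sets. Hence
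$$\lambda_l(P,t)=\lambda_{D_l}(a,t)+O_\prec(n^\varepsilon\delta_n)\qquad\text{uniformly over }P\in\mathcal N_l(a).\tag{19}$$
This is a uniform statement about a deterministic function of $P$, so it can be applied to a random $\hat P_\eta$.

**Base case.** For $P\in\mathcal N_0(a)$ we have $\sqrt n(T^{(0)}(v)-\theta)=V(a,Z)+v+O(\delta_n)$, where
$$V(a,z)=\sum_{j,m}c_ja_{jm}\rho_m\tau^mz_j^{m+1}=b^\top z+O_\prec(\rho).$$
The function $D_0=V+t\sigma$ is admissible, and $\lambda_{D_0}-t\prec\rho$. The argument for (19) gives
$$\lambda_0(P,t)=\sigma(a_0)\lambda_{D_0}(a,t)+O_\prec(\delta_n).$$
By (16) and Lemma 9, the approximation in $(\mathrm H_1)$ holds with
$$D_1(a,t)=V(Sa,z)+\sigma(A^1_0)\,\lambda_{D_0}(A^1,t).$$
This function is tame and equals $b^\top z+t\sigma+O_\prec(\rho)$. Lemma 7(a) completes $(\mathrm H_1)$.

**Inductive step.** Let $l\ge2$, assume $(\mathrm H_{l-1})$, and let $P\in\mathcal N_l(a)$. Lemma 9 and (19) give
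$$\lambda_{l-1}(\hat P_{\eta_l},t)=\lambda_{D_{l-1}}(A^l,t)+O_\prec(n^\varepsilon\delta_n).$$
By (16), $(\mathrm H_{l-1})$ applies to $P$ with parameter $Sa$. It holds on $\mathcal G$ uniformly over compact sets of levels, so we may substitute this random level. We obtain the approximation in $(\mathrm H_l)$ with
$$D_l(a,t)=D_{l-1}\big(Sa,\lambda_{D_{l-1}}(A^l,t)\big).$$
By Lemma 8, $D_l$ is admissible and $\Pi_{D_l}-\Phi(t)\prec\rho^l$.

**Conclusion.** By $(\mathrm H_k)$ and Lemma 7(b), uniformly over $\mathcal P_s$,
$$\operatorname{err}(T_n,P)\prec\rho^k+n^\varepsilon\delta_n\prec n^{-\varepsilon\sqrt k}+n^{-s/2+(s+2)\varepsilon}.$$
Efficiency follows from the admissibility of $D_k$. ∎

## 6. Proof of Proposition 4

We take the exact randomized bound (see [15]) and extract its coin toss from the spacings. Write $n$ for the sample size and $X_{(i)}$ for the order statistics. Let $\nu\sim\operatorname{Bin}(n,q_1)$. Choose $m$ and $\gamma\in[0,1)$ with
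$$P(\nu<m)+\gamma P(\nu=m)=1-\alpha.$$
Choosing $X_{(m+1)}$ with probability $\gamma$, and $X_{(m)}$ otherwise, gives coverage exactly $1-\alpha$.

Let $k=\lfloor\delta_0n/4\rfloor$ and
$$R_i=\frac{X_{(m+2i)}-X_{(m+2i-1)}}{X_{(m+2i+1)}-X_{(m+2i-1)}},\qquad1\le i\le k,$$
with $0/0=0$. Put $T=X_{(m+1)}$ if the fractional part of $\sum_iR_i$ is less than $\gamma$, and $T=X_{(m)}$ otherwise.

Condition on the uniform order statistics of ranks $m,m+1,m+3,\dots,m+2k+1$. Since $m=nq_1+O(\sqrt n)$, they all lie in $I_1$ except with probability $O(e^{-cn})$. When they do, the $R_i$ are conditionally independent, each with density at least $L^{-2}$ on $[0,1]$.

Each $R_i$ is therefore a mixture with a uniform component of weight $L^{-2}$. One uniform summand makes the sum uniform modulo 1. So the conditional probability of choosing $X_{(m+1)}$ differs from $\gamma$ by at most $(1-L^{-2})^k$. ∎
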